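\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=0.78]{geometry}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fC}{\mathfrak C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Beyond Nowhere Equivalence: Exact Conditions\\ for the Distribution of a Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nowhere equivalence characterizes the regularity of distributions of selections for all correspondences at once. We find the exact condition for every class of closed valued correspondences that is stable under passing to subcorrespondences, with no countable generation assumption. We then treat a single correspondence. If it is closed valued, convexity on every set of types is equivalent to closedness on every set of types. If the number of its values is square integrable, convexity on the whole space is already equivalent to compactness, and both are characterized by explicit inequalities. As an application, we determine the agent spaces on which all large games with at most $k$ best responses have pure-strategy equilibria.
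\end{abstract}

\section{Introduction}

The distributions of the selections of a correspondence on an atomless probability space need not form a convex or closed set. Sun \cite{Sun} established convexity, closedness, compactness and preservation of upper hemicontinuity on Loeb spaces. Keisler and Sun \cite{KS} showed that each of these properties characterizes saturation.

He and Sun \cite[Theorem 1]{HS} took correspondences to be measurable for a countably generated sub-$\sigma$-algebra $\cF$ of $\cT$, and selections to be $\cT$-measurable. For an uncountable Polish target, they proved that each property holds for all such correspondences exactly when $\cT$ is nowhere equivalent to $\cF$, a condition introduced in \cite{HSS}. Otsuka \cite{O} removed countable generation from the parallel theorem on regular conditional distributions, and noted that it cannot be dropped from the theorem on distributions. These results concern all correspondences together. When nowhere equivalence fails, they do not say which correspondences remain regular.

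Our first goal is to answer this question for any class that contains the subcorrespondences of its members. We define an index $\iota$ with values in $\{1,2,\dots,\infty\}$, which is identically infinite exactly under nowhere equivalence. Theorem~\ref{t1} says that each regularity property holds for the class if and only if $\iota\ge k$ wherever a member has $k$ \emph{rigid} selections. Both $\cF$ and the Polish target are arbitrary. The characterizations of He--Sun and Keisler--Sun are special cases, and a strict hierarchy of conditions lies below nowhere equivalence.

Our second goal is to treat one correspondence, with no assumption on its subcorrespondences. Theorem~\ref{t2} shows, for any closed valued correspondence, that convexity on all sets in $\cF$ is equivalent to closedness on all such sets. Theorem~\ref{t3} dispenses with this localization when the number of values is square integrable. In that case convexity, closedness and compactness are equivalent to one another and to a system of inequalities of Hall's type.

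Our third goal concerns large games. Theorem~\ref{t4} extends \cite[Theorem 3]{HS} to games whose best responses lie in a prescribed class.

Several ingredients have earlier sources. The inequalities defining $\iota$ go back to Kakeya \cite{Ka} for two parts, and Gouweleeuw \cite{Go} characterized convexity of the range and matrix range of finite-dimensional vector measures with atoms. Rigidity adapts the injectivity criterion of Kingman and Robertson \cite{KR} and Knowles \cite{Kn}. Their theory gives Theorem~\ref{t2} for two-valued correspondences when $\cF=\cT$. We also use the density criterion for extreme measures of Douglas \cite{D} and Lindenstrauss \cite{L}. See \cite{GP} for extreme points in purification. The exhaustion in Lemma~\ref{cut} is in the style of Nikishin \cite{N}.

Section~\ref{basics} fixes terminology, and Sections~\ref{classes}--\ref{games} state the results. Section~\ref{p12} proves Theorems~\ref{t1} and \ref{t2}. Sections~\ref{p3} and \ref{p4} prove Theorems~\ref{t3} and \ref{t4}.

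\section{Basics}\label{basics}

Let $(T,\cT,\lambda)$ be a complete atomless probability space, and let $\cF$ be any sub-$\sigma$-algebra of $\cT$. All sub-$\sigma$-algebras are augmented by the null sets, and objects that agree almost everywhere are identified. We write $\cF^E$ for the trace of $\cF$ on $E$. Let $X$ be a Polish space with a compatible metric $d\le1$. The space $\cM(X)$ of Borel probability measures carries the weak topology. The number of points of a set $S$, possibly $\infty$, is $|S|$, and $[n]=\{1,\dots,n\}$.

Correspondences from $T$ to $X$ have nonempty closed values. Such an $F$ is $\cF$-measurable if $\{t:F(t)\cap O\ne\emptyset\}\in\cF$ for all open $O$. These sets generate the countably generated $\sigma$-algebra $\sigma(F)$. Selections are $\cT$-measurable unless stated otherwise.

A \emph{plan} for $F$ on $E\in\cT$ is a measurable map $\kappa:E\to\cM(X)$ with $\kappa_t(F(t))=1$ almost everywhere. Its \emph{distribution} is $\int_E\kappa_t\,d\lambda$, and plans with the same distribution are \emph{equivalent}. A selection $f$ is identified with the plan $\delta_{f(t)}$. Let $D_F(E)$ and $C_F(E)$ be the sets of distributions of selections and of plans on $E$, respectively. We omit $E$ when $E=T$.

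Call $D\in\cT$ an \emph{$\cF$-atom} if $\cT^D=\cF^D$. Thus $\cT$ is \emph{nowhere equivalent} to $\cF$ when every $\cF$-atom is null. By Lemma~\ref{dec} below, there is a partition $T_0,T_1,T_2,\dots$ of $T$ such that $T_0$ contains no nonnull $\cF$-atom, each $T_j$ with $j\ge1$ is an $\cF$-atom, and the functions $p_j=\lambda(T_j\mid\cF)$ satisfy $p_1\ge p_2\ge\cdots$.

\begin{defn}
The \textbf{index} of $\cT$ over $\cF$ is
\[
\iota(t)=\sup\Big\{k\in\mathbb N:\ k\,p_j(t)\le p_0(t)+\sum_{i\ge j}p_i(t)\text{ for all }j\ge1\Big\}.
\]
\end{defn}

Lemma~\ref{index} shows that $\iota$ does not depend on the partition. Since $\iota(t)=\infty$ exactly when $p_1(t)=0$, nowhere equivalence means $\iota\equiv\infty$.

\begin{defn}
Let $k\ge2$ and let $E\in\cF$ be nonnull. The $\cF$-measurable maps $f_1,\dots,f_k$ into $X$ are \textbf{$\cF$-rigid} on $E$ if the only bounded $\cF$-measurable functions $c_1,\dots,c_k$ on $E$ satisfying
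\[
\sum_i c_i=0,\qquad \sum_i\int_E c_i\,u(f_i)\,d\lambda=0\quad\text{for all bounded Borel }u
\]
are $c_1=\dots=c_k=0$.
\end{defn}

Rigidity says that an $\cF$-measurable plan for $\{f_1,\dots,f_k\}$ on $E$ is determined by its distribution. It forces the $f_i$ to be distinct, and it passes to subfamilies and to nonnull subsets in $\cF$. By the Hahn--Banach theorem, it is equivalent to
\begin{equation}\label{dense}
\big\{(u(f_i)-u(f_k))_{i<k}:u\text{ bounded Borel}\big\}\text{ is dense in }L^1(E,\cF)^{k-1}.
\end{equation}
In particular, any two members of a rigid family generate $\cF^E$.

\section{Distribution of correspondences}\label{classes}

A class $\fC$ of $\cF$-measurable correspondences is \emph{hereditary} if it contains every $\cF$-measurable subcorrespondence of each of its members. The subcorrespondences of one given $F$ form such a class. So does the class $\fC_k$ of all $\cF$-measurable correspondences with at most $k$ values, where $\fC_\infty$ carries no restriction. Consider the following condition.
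\begin{description}
\item[(K)] Whenever $k$ $\cF$-measurable selections of a member of $\fC$ are $\cF$-rigid on a set $E$, we have $\iota\ge k$ almost everywhere on $E$.
\end{description}

\begin{thm}\label{t1}
For any hereditary class $\fC$, each of the following properties is equivalent to \textup{(K)}.
\begin{description}
\item[A1] $D_F$ is convex for every $F\in\fC$.
\item[A2] $D_F$ is closed for every $F\in\fC$.
\item[A3] $D_F$ is compact for every compact valued $F\in\fC$.
\item[A4] The correspondence $y\mapsto D_{G(\cdot,y)}$ is upper hemicontinuous whenever $y$ ranges over a Polish space, each $G(\cdot,y)$ is in $\fC$, each $G(t,\cdot)$ is upper hemicontinuous, and all $G(\cdot,y)$ lie in one compact valued $\cF$-measurable correspondence.
\item[A5] If $\kappa:T\to\cM(X)$ is $\cF$-measurable and $t\mapsto\supp\kappa_t$ is in $\fC$, then this correspondence has a selection with distribution $\int\kappa_t\,d\lambda$.
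\end{description}
\end{thm}

Let $T^*$ be the essentially largest set in $\cF$ on which $\cF$ is countably generated.

\begin{coro}\label{c1}
Let $X$ be uncountable and $2\le k\le\infty$. Each of \textup{A1--A5} holds for $\fC_k$ if and only if $\iota\ge k$ almost everywhere on $T^*$.
\end{coro}

For $k=\infty$ and $T^*=T$, this is \cite[Theorem 1]{HS}. For $\cF=\cT$ we have $\iota\equiv1$, and the condition becomes saturation, as in \cite{KS}. The conditions for different $k$ are all distinct.

\begin{exam}\label{e1}
Fix $2\le k<\infty$. Give $[0,1]\times\mathbb N$ the product of Lebesgue measure and the weights $k^{-1}(1-1/k)^{j-1}$, and let $\cF$ be generated by the first coordinate. The space is a countable union of $\cF$-atoms, so nowhere equivalence fails on every nonnull set. Yet $\iota\equiv k$. For uncountable $X$, all of A1--A5 hold for $\fC_k$, and all fail for $\fC_{k+1}$.
\end{exam}

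\section{Distribution of a single correspondence}\label{single}

We now make no assumption about subcorrespondences.

\begin{thm}\label{t2}
For any closed valued $\cF$-measurable correspondence $F$, the following are equivalent.
\begin{description}
\item[B1] $D_F(E)$ is convex for every $E\in\cF$.
\item[B2] $D_F(E)$ is closed for every $E\in\cF$.
\item[B3] $D_F(E)=C_F(E)$ for every $E\in\cF$.
\end{description}
If $F$ is compact valued, they are also equivalent to compactness of every $D_F(E)$, $E\in\cF$.
\end{thm}

Convexity of $D_F$ alone is a weaker requirement, because one agent's indivisibility can be offset by agents of other types. We describe this effect exactly for finite valued $F$. Take the partition $T_0,T_1,\dots$ relative to $\sigma(F)$. Regard $F$ as a map into the standard Borel space of finite subsets of $X$, and put $\nu_j=(\lambda|_{T_j})F^{-1}$.

A \emph{chart} is a nonnull set $E\in\cT$ together with measurable maps $f_i:E\to X_i$, $i\in[n]$, such that the $X_i$ are disjoint Borel sets and $F=\{f_1,\dots,f_n\}$ on $E$. Every nonnull set contains a chart. For $I\subseteq[n]$, write $f_I(t)=\{f_i(t):i\in I\}$. Call $I$ \emph{determining} if $|I|\ge2$ and $f_I$ generates $\cT^E$. For such $I$, put
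\[
a_{I,j}(t)=\frac{d\nu_j}{d\big((\lambda|_E)f_I^{-1}\big)}\big(f_I(t)\big),\qquad
\ell_I=a_{I,0}+\sum_{j\ge1}a_{I,j}\,1_{\{a_{I,j}<1\}},
\]
where the derivative is that of the absolutely continuous part. Thus $\ell_I(t)$ measures the agents who have choice set $f_I(t)$ and are lighter than $t$, in units of the weight of $t$. Call $B\subseteq[n]$ \emph{rigid} if $(f_i)_{i\in B}$ is $\cT$-rigid on $E$. In that case every $I$ with $|I\cap B|\ge2$ is determining.
\begin{description}
\item[(HK)] For every chart and every rigid $B$, almost everywhere on the chart,
\[
\sum_{I:\,|I\cap B|\ge2}\ell_I\ \ge\ |B|-1 .
\]
\end{description}

\begin{thm}\label{t3}
Let $F$ be a measurable correspondence with $\int|F(t)|^2\,d\lambda<\infty$. Condition \textup{(HK)} is necessary and sufficient for each of the following: $D_F$ is convex; $D_F$ is closed; $D_F$ is compact; $D_F=C_F$.
\end{thm}

\begin{exam}
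Let $T$ consist of a unit interval of mass $w>0$ and three unit squares, each of mass $w'$. On the interval let $F(s)=\{s,s+2,s+4\}$. On the three squares let $F(s,s')$ be, respectively, the three two-point subsets of $\{s,s+2,s+4\}$. Rigid sets occur only in charts inside the interval. There $\ell_I=w'/w$ for $|I|=2$, and $\ell_{[3]}=0$. Hence $D_F$ is convex, or equivalently compact, exactly when $w'\ge w$. Property B1 always fails, as one sees by taking $E$ to be the interval.
\end{exam}

Theorems~\ref{t2} and \ref{t3} leave one question open. We do not know whether convexity of $D_F$ alone implies closedness for every closed valued $F$.

\section{Large games}\label{games}

Suppose that $X$ is compact. An $\cF$-measurable \emph{large game} is an $\cF$-measurable map $t\mapsto v_t\in C(X\times\cM(X))$. Its best response correspondence at $\nu\in\cM(X)$ is $b_\nu(t)=\arg\max_x v_t(x,\nu)$. A \emph{pure-strategy equilibrium} is a selection of some $b_\nu$ whose distribution is $\nu$.

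\begin{thm}\label{t4}
Let $\fC$ be hereditary. Condition \textup{(K)} holds if and only if every $\cF$-measurable large game with $b_\nu\in\fC$ for all $\nu$ has a pure-strategy equilibrium.
\end{thm}

For uncountable $X$, equilibria therefore exist in all games with at most $k$ best responses exactly when $\iota\ge k$ on $T^*$. The case $k=\infty$, $T^*=T$ is \cite[Theorem 3]{HS}.

\section{Proofs of Theorems~\ref{t1} and \ref{t2}}\label{p12}

\subsection{Preliminary lemmas}

To \emph{shrink} a set means to replace it by a nonnull subset in the relevant $\sigma$-algebra. For an $\cF$-measurable $\kappa:T\to\cM(X)$, there is a jointly measurable $g(t,\omega)$ such that $g(t,\cdot)$ has distribution $\kappa_t$ under Lebesgue measure on $[0,1]$ \cite[Lemma 3.22]{Kal}. We say that $g$ \emph{represents} $\kappa$.

\begin{lem}\label{dec}
The partition described in Section~\ref{basics} exists. Every $\cF$-atom $D$ satisfies $\lambda(D\mid\cF)\le p_1$. There is a measurable $U:T_0\to[0,1]$ with $\lambda(T_0\cap\{U\le r\}\mid\cF)=rp_0$ for $0\le r\le1$.
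\end{lem}

\begin{proof}
Take a maximal disjoint family of nonnull $\cF$-atoms, and let $T_0$ be the complement of its union. Rearrange their conditional probabilities in decreasing order, $\cF$-measurably in $t$. Gluing $\cF$-atoms along a countable $\cF$-measurable partition gives an $\cF$-atom, so this produces $T_1,T_2,\dots$.

If $D$ is an $\cF$-atom, then $D\cap T_0$ is null and $D\cap T_j=D\cap E_j$ for some $E_j\in\cF$. Hence $\lambda(D\mid\cF)\le p_j$ on $E_j$, and $\lambda(D\mid\cF)=0$ off $\bigcup_{j\ge1}E_j$.

Under nowhere equivalence there is a uniform random variable independent of the smaller $\sigma$-algebra; see \cite[Lemma 4.4]{HK} and \cite[Theorem 1]{O}. Applying this on $T_0$ gives $U$.
\end{proof}

\begin{lem}\label{plans}
Let $F$ be $\cF$-measurable and $E\in\cF$.
\begin{enumerate}
\item[(a)] $C_F(E)$ is convex and equals the closure of $D_F(E)$. It is compact if $F$ is compact valued.
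\item[(b)] For $\mu\in C_F(E)$, the $\cF$-measurable plans with distribution $\mu$ form a nonempty convex set $P_\mu$. It is compact Hausdorff in the topology generated by the maps $\kappa\mapsto\int_A\kappa_t(Y)\,d\lambda$, with $A\in\cF^E$ and $Y$ Borel.
\item[(c)] If $F_n$ are $\cF$-measurable, $\sup_{x\in F_n(t)}d(x,F(t))\to0$ almost everywhere, and $\mu_n\in C_{F_n}(E)$ converge to $\mu$, then $\mu\in C_F(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Conditioning a plan on $\cF$ gives an equivalent plan. We use Prokhorov's theorem for Young measures \cite{CRV}: $\cF$-measurable transition probabilities with uniformly tight distributions form a relatively compact set for the topology generated by the bounded Carath\'eodory integrands. Testing a cluster point against $d(x,F(t))$ proves (c) and the closedness of $C_F(E)$. It also proves (b), since $1_Y$ can be approximated in $L^1(\mu)$ by bounded continuous functions. If $F$ is compact valued, then $C_F(E)$ is tight by \cite[Proposition 3.8]{Sun}.

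Finally, let $u:X\to\mathbb R^m$ be bounded and continuous. By Lyapunov's theorem, the integrals $\int_Eu(f)\,d\lambda$ over selections $f$ form a convex set. Its support function is $v\mapsto\int_E\sup_{x\in F(t)}\langle v,u(x)\rangle\,d\lambda$, so its closure contains $\int u\,d\mu$ for every $\mu\in C_F(E)$. Thus $D_F(E)$ is dense.
\end{proof}

We will twice apply Zorn's lemma to pairs consisting of a set $A$ and a plan on $A$ that extends to a member of $P_\mu$, ordered by extension. A chain of such pairs has an upper bound. Indeed, take a sequence in the chain along which $\lambda(A)$ increases to its supremum, and then a cluster point in $P_\mu$ of the extensions.

\begin{lem}\label{index}
Let $E\in\cF$ be nonnull.
\begin{enumerate}
\item[(a)] If $\kappa:E\to\cM(X)$ is $\cF$-measurable and $|\supp\kappa_t|\le\iota(t)$ on $E$, then $\kappa$ is the conditional distribution given $\cF$ of a measurable map $E\to X$.
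\item[(b)] If $\iota<k<\infty$ on $E$, then, after shrinking $E$, there are a probability vector $q\in\mathbb R^k$ and $\theta>0$ such that all disjoint $A_1,\dots,A_k\in\cT$ satisfy
$\max_i|\lambda(A_i\mid\cF)-q_i|\ge\theta$ almost everywhere on $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) On $\{\iota=\infty\}$ take $g(t,U(t))$, where $g$ represents $\kappa$. On $\{\iota=k\}$ write $\kappa_t=\sum_{i\le k}r_i(t)\delta_{x_i(t)}$ with $\cF$-measurable $r_i$ and $x_i$. For $j=1,2,\dots$, assign $T_j$ to the first $x_i$ with the largest remaining demand $r_i$, and subtract $p_j$ from that demand. This demand is at least $(p_0+\sum_{l\ge j}p_l)/k\ge p_j$, so no demand becomes negative. The limiting demands sum to $p_0$ and can be met on $T_0$ using $U$.

(b) Shrink $E$ so that, for a fixed $j\ge1$, we have $r:=p_0+\sum_{i>j}p_i<(k-1)p_j$. Note that $r<1$. Shrinking again, find constants $y,\theta>0$ with
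\[
r<(k-1)(y-\theta),\qquad y+\theta<p_j,\qquad (k-1)y<1.
\]
Put $q=(y,\dots,y,1-(k-1)y)$. For $i\ge1$ and $A\in\cT$, the function $\lambda(A\cap T_i\mid\cF)$ equals $0$ or $p_i$ at almost every point. Where the asserted inequality fails, $A_1,\dots,A_{k-1}$ have conditional probabilities below $p_j$, so they miss $T_1,\dots,T_j$. Their conditional probabilities then sum to at most $r$, although each exceeds $y-\theta$. This is impossible.
\end{proof}

\begin{lem}\label{extreme}
Let $F$ be $\cF$-measurable, $\mu\in C_F$, and $\kappa$ an extreme point of $P_\mu$. If $|\supp\kappa_t|\ge k\ge2$ on a nonnull $E\in\cF$, then $F$ has $k$ $\cF$-measurable selections that are $\cF$-rigid on a nonnull subset of $E$.
\end{lem}

\begin{proof}
Let $\pi(dt,dx)=\lambda(dt)\kappa_t(dx)$ on $\cF\otimes\mathcal B(X)$. The bounded functions $a(t)+u(x)$ are dense in $L^1(\pi)$. Otherwise some nonzero $c$ with $|c|\le1$ annihilates them, and $(1\pm c)\kappa\in P_\mu$, contrary to extremality.

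Shrink $E$ so that $\kappa_t(Y_i)\ge\eta>0$ on $E$ for fixed disjoint open sets $Y_1,\dots,Y_k$. Let $g_i$ represent $\kappa_t(\cdot\mid Y_i)$. Given $b\in L^1(E,\cF)^{k-1}$, approximate $1_E(t)\sum_{i<k}b_i(t)1_{Y_i}(x)$ in $L^1(\pi)$ and take differences to eliminate $a(t)$. This gives bounded Borel functions $u_n$ with
\[
\int_0^1\!\int_E\sum_{i<k}\big|u_n(g_i(t,\omega))-u_n(g_k(t,\omega))-b_i(t)\big|\,d\lambda\,d\omega\le2^{-n}.
\]
Moving the $\omega$-integral inside the absolute value shows that $b_1$ is measurable for the countably generated $\sigma$-algebra $\sigma(\kappa)$. Hence $L^1(E,\cF)$ is separable. Apply the estimate to a countable dense set of vectors $b$. For almost every $\omega$, the maps $g_i(\cdot,\omega)$ are then selections of $F$ on $E$ satisfying \eqref{dense}. Extend them to $\cF$-measurable selections on $T$.
\end{proof}

\subsection{Proof of the sufficiency part of Theorem~\ref{t1}}

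Assume (K), and let $F\in\fC$ and $\mu\in C_F$. By the Krein--Milman theorem, $P_\mu$ has an extreme point $\kappa$. Lemma~\ref{extreme} and (K) give $|\supp\kappa_t|\le\iota(t)$. By Lemma~\ref{index}(a), $\kappa$ is the conditional distribution of a map $f$. Since the graph of $F$ is $\cF\otimes\mathcal B(X)$-measurable, $f$ is a selection of $F$. Thus
\begin{equation}\label{full}
D_F=C_F\quad\text{for all }F\in\fC.
\end{equation}
This proves A5, and A1--A3 follow from Lemma~\ref{plans}(a). In A4, the correspondence $y\mapsto C_{G(\cdot,y)}$ takes values in a fixed compact set and has closed graph by Lemma~\ref{plans}(c). It is therefore upper hemicontinuous.

\subsection{Proof of the necessity part of Theorem~\ref{t1}}\label{nec1}

Suppose that selections $f_1,\dots,f_k$ of a member of $\fC$ are $\cF$-rigid on $E$, and that $\iota<k$ on $E$. Shrink $E$ and choose $q$ by Lemma~\ref{index}(b). Since $p_1>0$ on $E$ and $\lambda$ is atomless on $\cT$, it is atomless on $\cF^E$. Partition $E$ into nonnull sets $E_0,E_1,\ldots\in\cF$.

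Let $G_0=\{f_1,\dots,f_k\}$ on $E_0$ and $G_0=\{f_1\}$ elsewhere. Then $G_0\in\fC$. Let $\mu$ be the distribution of the plan that equals $\sum_iq_i\delta_{f_i}$ on $E_0$ and $\delta_{f_1}$ elsewhere. By rigidity, a selection with distribution $\mu$ would equal $f_i$ with conditional probability $q_i$ on $E_0$. Lemma~\ref{index}(b) excludes this. Hence
\begin{equation}\label{bad}
\mu\in\operatorname{conv}D_{G_0}\setminus D_{G_0}.
\end{equation}
Thus A1 and A5 fail, and A2 and A3 fail by Lemma~\ref{plans}(a).

For A4, let $G_n=\{f_2\}$ on $E_n$ and $G_n=G_0$ elsewhere. Put $G(\cdot,1/n)=G_n$ and $G(\cdot,0)=G_0$. For each $t$, eventually $G_n(t)=G_0(t)$, so the hypotheses of A4 hold. Choose selections of $G_0$ whose distributions tend to $\mu$, and change the $n$th one to $f_2$ on $E_n$. The resulting distributions $\mu_n\in D_{G_n}$ still tend to $\mu$. Rigidity on $E$ gives $\mu_n\notin D_{G_0}$. The complement of the compact set $\{\mu,\mu_1,\mu_2,\dots\}$ is an open set containing $D_{G_0}$ but no $D_{G_n}$. So A4 fails. \qed

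\begin{proof}[Proof of Corollary~\ref{c1}]
A rigid family on $E$ generates $\cF^E$, so $E\subseteq T^*$. Its members are distinct, so it has at most $k$ members if it consists of selections of some $F\in\fC_k$. This proves sufficiency.

Conversely, suppose that $T^*$ is nonnull, and let the $\cF$-measurable map $\phi:T\to[0,1]$ generate $\cF^{T^*}$. For finite $m\le k$, choose Borel injections $\beta_1,\dots,\beta_m:[0,1]\to X$ with disjoint ranges. The maps $\beta_i\circ\phi$ satisfy \eqref{dense} on $T^*$. Thus (K) gives $\iota\ge m$ there.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}

By Lemma~\ref{plans}(a), it suffices to deduce B3 from B1. Fix $E\in\cF$ and $\mu\in C_F(E)$. Replacing $\cF$ by the $\sigma$-algebra generated by $F$ and $E$, we may assume that it is countably generated. In this proof, plans are $\cF$-measurable.

Fix $k\ge2$, $\eta>0$ and a finite Borel partition $Y_1,\dots,Y_m$ of $X$. Put $\phi^\kappa(t)=(\kappa_t(Y_i))_{i\le m}$. Call $\kappa$ \emph{sparse at $t$} if fewer than $k$ coordinates of $\phi^\kappa(t)$ are at least $\eta$.

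\medskip
\emph{Step 1. If $\iota<k$ on a nonnull $E'\in\cF$, every plan on $E'$ is equivalent to one that is sparse on a nonnull set.}

Shrink $E'$ and take $q,\theta$ from Lemma~\ref{index}(b). Suppose that the assertion fails for some equivalence class of plans on $E'$. Let $M$ be the supremum of $\operatorname{ess\,sup}\|\phi^\kappa\|^2$ over this class, with the Euclidean norm. Put $c=\eta\theta/(9k)$. After relabelling the $Y_i$, we can choose $\kappa$ in the class, $a\in\mathbb R^m$ and a nonnull $A\in\cF$ inside $E'$ on which $\phi=\phi^\kappa$ satisfies
\[
\|\phi\|^2>M-c^2,\qquad\|\phi-a\|\le c,\qquad\phi_1,\dots,\phi_k\ge\eta.
\]
Let $g_i$ represent $\kappa_t(\cdot\mid Y_i)$ on $A$, and set $\sigma^\omega_t=\sum_{i\le k}q_i\delta_{g_i(t,\omega)}$. For almost every $\omega$, B1 provides a selection on $A$ equivalent to $\sigma^\omega$. By Lemma~\ref{index}(b), its conditional distribution is an equivalent plan $\rho^\omega$ with
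\[
\max_{i\le k}|\rho^\omega_t(Y_i)-q_i|\ge\theta\quad\text{almost everywhere on }A.
\]
These requirements on $(\omega,\rho)$ define a Borel subset of the Polish space $[0,1]\times L^0(A,\cF;\cM(X))$. By the Jankov--von Neumann selection theorem, we may take $\rho^\omega_t$ jointly measurable.

Put $\xi(t,\omega)=\phi^{\rho^\omega}(t)-\phi^{\sigma^\omega}(t)$. Then $\int_A\xi(t,\omega)\,d\lambda=0$ for almost every $\omega$. For some $i\le k$, the average of $|\xi_i|$ over $A\times[0,1]$ is at least $\theta/k$. Hence, for one of the two vectors $v=a\pm ce_i$, the average of $|\langle v,\xi\rangle|$ is at least $c\theta/k$. The average of its positive part $\langle v,\xi\rangle^+$ is then at least $c\theta/(2k)$. By martingale convergence, some finite $\cF$-measurable partition of $A$ has a cell $A'$ with
\[
\int_0^1\Big(\int_{A'}\langle v,\xi(t,\omega)\rangle\,d\lambda\Big)^+d\omega>\frac{c\theta}{3k}\lambda(A').
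\]
Let $W$ be the set of $\omega$ for which the inner integral is positive. Define
\[
\kappa'_t=\kappa_t+\eta\int_W(\rho^\omega_t-\sigma^\omega_t)\,d\omega\quad(t\in A),
\]
and $\kappa'=\kappa$ elsewhere. Since $\eta\int_0^1\sigma_t^\omega\,d\omega\le\kappa_t$, this is a plan equivalent to $\kappa$. On a nonnull subset of $A'$, the vector $\phi'=\phi^{\kappa'}$ satisfies $\langle v,\phi'-\phi\rangle>\eta c\theta/(3k)=3c^2$. On that subset,
\[
\|\phi'\|^2\ge\|\phi\|^2-\|v-\phi\|^2+2\langle v,\phi'-\phi\rangle>M-c^2-4c^2+6c^2>M,
\]
a contradiction.

\medskip
\emph{Step 2. The equivalent plan can be made sparse almost everywhere on $E'$.}

By Zorn's lemma, take a maximal pair consisting of a set $A\subseteq E'$ and a sparse plan on $A$ that extends to a plan in the given class. If $E'\setminus A$ were nonnull, Step 1 applied there would enlarge the pair.

\medskip
\emph{Step 3. Completion of the proof.}

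Let $\mathcal Y_n$ be the partition generated by the first $n$ sets of a countable base of $X$. Put $E_k=E\cap\{\iota<k\}$ and
\[
\Phi_{k,n}(\kappa)=\int_{E_k}\max_Y\kappa_t(Y)\,d\lambda,
\]
where $Y$ ranges over unions of at most $k-1$ cells of $\mathcal Y_n$. This function is lower semicontinuous on $P_\mu$, being the supremum of the continuous functions obtained by choosing $Y$ measurably in $t$. So $O_{k,n}=\{\Phi_{k,n}>\lambda(E_k)-1/n\}$ is open.

It is also dense. A basic neighbourhood of a plan involves finitely many sets in $\cF$. Apply Step 2, with $\eta<1/(n|\mathcal Y_n|)$, separately on each cell of the partition of $E_k$ that they generate. The new plan lies in $O_{k,n}$ and in the neighbourhood.

By Baire's theorem, some $\kappa$ lies in every $O_{k,n}$. Since $\Phi_{k,n}$ decreases with $n$, we have $\Phi_{k,n}(\kappa)=\lambda(E_k)$ for all $n$. Hence $|\supp\kappa_t|\le k-1$ on $E_k$ for every $k$, that is, $|\supp\kappa_t|\le\iota(t)$. Lemma~\ref{index}(a) gives $\mu\in D_F(E)$. \qed

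\section{Proof of Theorem~\ref{t3}}\label{p3}

By Lemma~\ref{plans}(a), we need only show that (HK) implies $D_F=C_F$, and that convexity implies (HK).

\subsection{Preliminary lemmas}

We first describe the agents attached to a chart. Fix a chart $E$ and a family $\cJ$ of determining sets with $[n]\in\cJ$. Shrinking $E$ does not change the functions $a_{I,j}$ on what remains. Since $E$ is a $\sigma(F)$-atom, we may assume that $E\subseteq T_{j_0}$ for some $j_0\ge1$.

Identify $E$, through $(f_1,\dots,f_n)$, with a subset $Z$ of $\prod_iX_i$ carrying the image measure $\zeta$. Write $z_I=\{z_i:i\in I\}$. After shrinking, we may assume that $Z$ is compact and that, for each $I\in\cJ$:
\begin{itemize}
\item the map $z\mapsto z_I$ is injective on $Z$;
\item on the range of this map, every $\nu_j$ is absolutely continuous with respect to the image of $\zeta$;
\item $\sum_ja_{I,j}$ is bounded.
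\end{itemize}
Further shrinking will always keep $Z$ compact. Define
\[
H_{I,j}=\{s\in T_j:F(s)=z_I\text{ for some }z\in Z\},
\]
and denote this $z$ by $\tau(s)$. The sets $H_{I,j}$ are disjoint, and $H_{[n],j_0}=E$. The map $\tau$ carries $\lambda|_{H_{I,j}}$ to $a_{I,j}\zeta$. For $j\ge1$, it also generates the trace of $\cT$ on $H_{I,j}$.

We therefore picture, at each $z$, bins $1,\dots,n$ and \emph{items} $(I,j)$ of size $a_{I,j}(z)$. The item $(I,j)$ is the part of $H_{I,j}$ above $z$, and may use the bins in $I$. A plan may divide any item among its bins. A selection puts each item with $j\ge1$ into a single bin. An item is \emph{light} if $j=0$ or its size is less than $1$, and \emph{heavy} otherwise. The heavy item $([n],j_0)$, of size $1$, is the \emph{own item}.

The \emph{load} $y_i(z)$ of a plan on a collection of items is the total amount put into bin $i$. Formally, $y_i\zeta$ is the image under $\tau$ of the measure $\kappa_s(X_i)\lambda(ds)$ on those items. The integral of $u$ against the distribution of this plan is $\int_Z\sum_iy_i(z)u(z_i)\,d\zeta$.

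We use Gale's supply--demand theorem \cite{Ga}: finitely many masses $m_I\ge0$ can be divided among their respective sets of bins $I$, within capacities $c_i$, if and only if $\sum_{I\subseteq C}m_I\le\sum_{i\in C}c_i$ for every set $C$ of bins. Let $\Delta_I$ denote the probability vectors in $\mathbb R^n$ carried by $I$, and write $y(C)=\sum_{i\in C}y_i$.

\begin{lem}\label{finite}
Let $\ell_I\ge0$ for nonempty $I\subseteq[n]$, and let $y\in\Delta_{[n]}+\sum_I\ell_I\Delta_I$. Let $Y$ be the set of $i$ such that $w_i>0$ in some representation $y=w+\sum_I\ell_Iw^I$, with $w\in\Delta_{[n]}$ and $w^I\in\Delta_I$. Suppose that $\sum_{|I\cap B|\ge2}\ell_I\ge|B|-1$ for all $B\subseteq Y$ with $|B|\ge2$. Then $y-e_i\in\sum_I\ell_I\Delta_I$ for some $i$.
\end{lem}

\begin{proof}
By averaging, choose a representation with $w_i>0$ for all $i\in Y$. If $\ell_I>0$ and $I$ meets $Y$, then $w^I$ is carried by $Y$. Otherwise a small exchange between $w$ and $\ell_Iw^I$ would enlarge $Y$. Put
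\[
s(C)=y(C)-\sum_{I\subseteq C}\ell_I=w(C)+\sum_{I\not\subseteq C}\ell_Iw^I(C)\ge0.
\]
If the conclusion fails, Gale's theorem shows that every $i$ lies in a set $C$ with $s(C)<1$. Take a minimal cover $C_1,\dots,C_k$ of $Y$ by such sets. Then $k\ge2$, since $w(Y)=1$. Choose in each $C_r$ a point of $Y$ lying in none of the other sets, and let $B$ consist of these $k$ points. A set $I$ with $|I\cap B|\ge2$ is contained in no $C_r$. Consequently,
\[
k>\sum_rs(C_r)\ge1+\sum_{|I\cap B|\ge2}\ell_I\ge k,
\]
a contradiction.
\end{proof}

A Borel set $K$ \emph{splits} a finite set $S$ if both $S\cap K$ and $S\setminus K$ are nonempty. For a finite valued measurable $G$, let $G^K(s)=G(s)\cap K$ if this set is nonempty, and $G^K(s)=G(s)$ otherwise. For a sequence $\mathbf K=(K_m)$, let $G^{\mathbf K}$ be the result of applying these operations in order. The values stabilize, so they remain nonempty. Write $\osc(u,S)=\max_Su-\min_Su$.

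\begin{lem}\label{cut}
Let $G$ be finite valued and measurable.
\begin{enumerate}
\item[(a)] If $S\in\cT$ and $D_G(S)$ is convex, then so is $D_{G^{\mathbf K}}(S)$.
\item[(b)] Let $Z'\subseteq Z$ be Borel, $B\subseteq[n]$ nonempty, $L>0$, and $R\in\cT$ with $N:=\int_R(|G|-1)\,d\lambda<\infty$. There is a sequence $\mathbf K$ such that
\[
\zeta\{z\in Z':\text{some }K_m\text{ splits }z_B\}\le N/L
\]
and, for all bounded Borel $u$,
\[
\int_R\osc(u,G^{\mathbf K}(s))\,d\lambda\le L\int_{Z'}\osc(u,z_B)\,d\zeta.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) A selection of $G$ on $S$ selects from $G^K$ exactly when its distribution gives $K$ the mass $\lambda\{s\in S:G(s)\cap K\ne\emptyset\}$. Applying this successively shows that $D_{G^{\mathbf K}}(S)$ is the intersection of $D_G(S)$ with countably many hyperplanes.

(b) Let $G_m$ be the result of the first $m$ operations. Put
\[
\alpha_m(K)=\lambda\{s\in R:K\text{ splits }G_m(s)\},\qquad\beta(K)=\zeta\{z\in Z':K\text{ splits }z_B\}.
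\]
Let $\gamma_m=\sup_K(\alpha_m(K)-L\beta(K))\ge0$, and choose $K_{m+1}$ attaining at least $\gamma_m/2$. Each split removes a point, so $\sum_m\alpha_m(K_{m+1})\le N$. Hence $\sum_m\beta(K_m)\le N/L$ and $\gamma_m\to0$. For every $K$ and $m$,
\[
\lambda\{s\in R:K\text{ splits }G^{\mathbf K}(s)\}\le\alpha_m(K)\le L\beta(K)+\gamma_m.
\]
Let $m\to\infty$, take $K=\{u>r\}$, and integrate over $r\in\mathbb R$.
\end{proof}

\subsection{Proof of the sufficiency part}

Assume (HK), and fix $\mu\in C_F$. Call $V\supseteq T_0$ \emph{admissible} if (HK) holds for charts inside $V$ when each $\nu_j$ is replaced by $(\lambda|_{V\cap T_j})F^{-1}$. This replacement deletes some items and leaves the sizes of the others unchanged. By dominated convergence, a decreasing countable intersection of admissible sets is admissible.

By Zorn's lemma there is a maximal pair $(A,h)$ such that $V=T\setminus A$ is admissible, $h$ is a selection on $A$, and $h$ extends to a plan with distribution $\mu$. Suppose that $V\setminus T_0$ is nonnull. We work inside $V$, with all items computed there, and enlarge the pair. Agents in $V\setminus T_0$ with a single value could be added to $A$, so $|F|\ge2$ on $V\setminus T_0$.

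\medskip
\emph{Step 1. There is a chart $E\subseteq V\setminus T_0$ such that removing any measurable subset of $E$ preserves admissibility.}

Give $\Omega=\{(s,e):s\in V,\ e\subseteq F(s),\ |e|=2\}$ the measure obtained from $\lambda$ and counting measure. This measure is finite because $|F|$ is square integrable. Let $\mathcal E$ be the $\sigma$-algebra generated by $e$. If a two-element set $J$ is determining for a chart, the graph of $f_J$ is an $\mathcal E$-atom. So if all $\mathcal E$-atoms are null, there are no rigid sets, and any chart in $V\setminus T_0$ will do.

Otherwise, Lemma~\ref{dec} gives a nonnull $\mathcal E$-atom $\Omega_1$ on which the distribution $\rho$ of $e$ dominates its distribution on any other $\mathcal E$-atom. Choose a chart $E$ such that the graph of $f_{\{1,2\}}$ lies in $\Omega_1$. Then $\{1,2\}$ is determining, so $E\cap T_0$ is null.

We claim that no nonnull part of $E$ consists of light items of a chart $E'$. Suppose otherwise, and use primes for the objects attached to $E'$. After shrinking $E'$, we have $H'_{I,j}\subseteq E$ and $0<a'_{I,j}<1$ for some $I$ and $j\ge1$. We may also assume that $f_{\{1,2\}}(s)=\tau'(s)_J$ on $H'_{I,j}$ for a fixed two-element $J\subseteq I$. Since $\tau'$ identifies $H'_{I,j}$ with $(Z',a'_{I,j}\zeta')$, the set $J$ is determining for $E'$. The distribution of $f'_J$ on $E'$ is therefore at most $\rho$. It has the same null sets as the distribution of $f_{\{1,2\}}$ on $H'_{I,j}$, and the latter is a restriction of $\rho$. Thus
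\[
\lambda(E')\le\lambda(H'_{I,j})=\int a'_{I,j}\,d\zeta'<\lambda(E'),
\]
a contradiction. Removing part of $E$ therefore changes none of the functions $\ell_I$ of the remaining charts.

\medskip
\emph{Step 2. The plan can be made a selection on a nonnull part of $E$.}

Shrink $E$ into one $T_j$, and then so that no further shrinking enlarges its family $\cJ$ of determining sets. Use the description by items, setting $\ell_I=0$ for $I\notin\cJ$. We will change the plan only on the own items and the light items.

The loads of plans on these items are exactly the measurable selections of
\[
\Pi(z)=\Delta_{[n]}+\sum_I\ell_I(z)\Delta_I.
\]
The loads giving the same distribution as the current plan form a nonempty convex weak$^*$ compact subset of $L^\infty(\zeta)^n$. Let $y$ be an extreme point, and define $Y(z)$ from $y(z)$ as in Lemma~\ref{finite}. On some nonnull $Z'\subseteq Z$, the set $Y(z)$ is a fixed set $Y$, and $y(z)$ has a representation with $w_i\ge\eta$ for all $i\in Y$, where $\eta>0$ is fixed.

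If $|Y|\ge2$, then $Y$ is rigid on $Z'$. Otherwise there is a nonzero $c=(c_i)_{i\in Y}$ supported on $Z'$, with $|c_i|\le1$, as in the definition of rigidity. The loads $y\pm\eta c$ would then contradict extremality.

Admissibility and the choice of $\cJ$ now give the hypothesis of Lemma~\ref{finite} almost everywhere on $Z'$. So, for some $i$, we have $y-e_i\in\sum_I\ell_I\Delta_I$ on a nonnull set. There the load $y$ can be realized measurably with the own item entirely in bin $i$. Together with Step 1, this contradicts the maximality of $(A,h)$.

\medskip
Hence $A=T\setminus T_0$. On $T_0$, condition the remaining plan on the trace of $\sigma(F)$. If $g$ represents the result, then $g(t,U(t))$ is an equivalent selection on $T_0$. Thus $\mu\in D_F$. \qed

\subsection{Proof of the necessity part}

Suppose that $D_F$ is convex and (HK) fails. Choose a chart and a rigid set $B$ for which it fails, with $k=|B|$ as small as possible. Put $\cI=\{I:|I\cap B|\ge2\}$, and use the description by items with $\cJ=\cI$. After shrinking,
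\[
r:=\sum_{I\in\cI}\ell_I<k-1\quad\text{on }Z.
\]
Let $H=\bigcup_{I\in\cI,\,j\ge0}H_{I,j}$.

\medskip
\emph{Step 1. A load that selections cannot approach.}

For every $C\subseteq B$ with $|C|\ge2$,
\begin{equation}\label{small}
\sum_{I\in\cI:\ I\cap B\subseteq C}\ell_I<|C|-1.
\end{equation}
This is clear for $C=B$. Otherwise choose $c\in C$ and apply (HK) to the smaller rigid set $(B\setminus C)\cup\{c\}$. It shows that the sets $I\in\cI$ with $I\cap B\not\subseteq C$ contribute at least $k-|C|$ to $r$, and \eqref{small} follows.

Next, every heavy item $(I,j)$ has $I\supseteq B$. Suppose not. There are finitely many heavy items at each $z$, so after shrinking we may assume that a fixed $(I,j)$ is a smallest heavy item with $I\not\supseteq B$. Then $H_{I,j}$ is itself a chart. The set $C=I\cap B$ is rigid for it, with $|C|<k$, and its items have sizes $a_{J,l}/a_{I,j}$. Consider one of its light items $(J,l)$ with $J\subseteq I$ and $J\in\cI$. By the choice of $(I,j)$, this item is also light for the original chart. So (HK) for $H_{I,j}$ gives
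\[
\sum_{J\in\cI,\ J\subseteq I}\ell_J\ge a_{I,j}(|C|-1)\ge|C|-1,
\]
contrary to \eqref{small}.

Fix $b\in B$. Apply \eqref{small} to the sets containing $b$. By Gale's theorem, all light items can be divided among their bins in $B\setminus\{b\}$ with every load strictly below $1$. The proportions can be taken rational and depending only on $I$ and $z$. Put all heavy items into $b$, except for a small positive rational fraction of the own item, which goes into another bin of $B$.

After shrinking $Z$, all these proportions are independent of $z$. We obtain a plan $\kappa$ on $H$ that is an average of finitely many selections. Shrinking once more, there is $\theta>0$ such that its load satisfies
\[
y_i<1-\theta\quad(i\in B\setminus\{b\}),\qquad y(B\setminus\{b\})>r+k\theta.
\]
The load $y'$ of any selection using only bins in $B$ then satisfies
\begin{equation}\label{hole}
\max_{i\in B}|y'_i(z)-y_i(z)|>\theta\quad\text{almost everywhere}.
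\end{equation}
Otherwise $y'_i<1$ for $i\ne b$, so all heavy items are in $b$. This gives $y'(B\setminus\{b\})\le r$, contrary to the second inequality for $y$.

\medskip
\emph{Step 2. Making the other agents negligible.}

Let $X_B=\bigcup_{z\in Z}z_B$ and $G_0=F^{X_B}$. Note that
\[
H=\{s:|F(s)\cap X_B|\ge2\text{ and }F(s)\subseteq z_{[n]}\text{ for some }z\in Z\},
\]
and that $G_0(s)=F(s)\cap\tau(s)_B$ on $H$. For $\varepsilon>0$, partition $Z$ into finitely many Borel sets $Z_\alpha$ of diameter at most $\varepsilon$ in the maximum metric, and discard the null ones. Let $W_\alpha$ be the closure of $\bigcup_{z\in Z_\alpha}z_{[n]}$. Put
\[
S_\alpha=\{s:F(s)\subseteq W_\alpha\},\qquad
R_\alpha=\{s\in S_\alpha\setminus\tau^{-1}(Z_\alpha):|F(s)\cap X_B|\ge2\}.
\]
The set $D_F(S_\alpha)$ is convex. Indeed, apply Lemma~\ref{cut}(a) with $K=X\setminus W_\alpha$ and restrict the resulting distributions to $W_\alpha$.

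Apply Lemma~\ref{cut}(b) to $G_0$, $R_\alpha$ and $Z_\alpha$, with $L_\alpha$ so large that the split part of $Z_\alpha$ has measure at most $\zeta(Z_\alpha)/3$. The resulting $G_\alpha\subseteq G_0$ satisfies
\begin{equation}\label{dom}
\int_{R_\alpha}\osc(u,G_\alpha(s))\,d\lambda\le L_\alpha\int_{Z_\alpha}\osc(u,z_B)\,d\zeta
\end{equation}
for all bounded Borel $u$.

Fix $\alpha$ and a bounded Borel injection $v:X\to\mathbb R$. By \eqref{dense}, there are $u_m$ such that, for all $i,j\in B$,
\[
u_m(z_i)-u_m(z_j)\longrightarrow1_{Z_\alpha}(z)\big(v(z_i)-v(z_j)\big)\quad\text{in }L^1(\zeta).
\]
By \eqref{dom}, $\osc(u_m-v,G_\alpha)\to0$ in measure on $R_\alpha$, and $\osc(u_m,G_\beta)\to0$ in measure on $R_\beta$ for $\beta\ne\alpha$. Also $\osc(u_m,G_0)\to0$ in measure on $H\setminus\tau^{-1}(Z_\alpha)$. Since $v$ is injective, it follows that almost everywhere
\[
|G_\alpha\cap G_\beta|\le1\ \text{ on }R_\alpha\cap R_\beta,\qquad|G_\alpha|=1\ \text{ on }R_\alpha\cap H.
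\]
Thus no pair of points of $F(s)$ survives for two different indices $\alpha$ with $s\in R_\alpha$. Counting pairs gives
\[
\sum_\alpha\int_{R_\alpha}(|G_\alpha|-1)\,d\lambda\le\int_{R^\varepsilon}|F|^2\,d\lambda.
\]
Here $R^\varepsilon$ is the set of $s\notin H$ such that $|F(s)\cap X_B|\ge2$ and $F(s)$ lies in the closed $\varepsilon$-neighbourhood of some $z_{[n]}$, $z\in Z$. Since $Z$ is compact, $R^\varepsilon$ decreases to the empty set as $\varepsilon\downarrow0$. We can therefore fix $\varepsilon$ and $\alpha$ with
\[
\int_{R_\alpha}(|G_\alpha|-1)\,d\lambda\le\theta\,\zeta(Z_\alpha)/3.
\]

Apply Lemma~\ref{cut}(b) again, now to $G_\alpha$ with $L=\theta$, and call the result $G$. The set $D_G(S_\alpha)$ is convex by Lemma~\ref{cut}(a). The set $Z^*$ of those $z\in Z_\alpha$ for which neither sequence splits $z_B$ has measure at least $\zeta(Z_\alpha)/3$. On $\tau^{-1}(Z^*)$ we have $G=G_0$.

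\medskip
\emph{Step 3. The contradiction.}

Consider the plan on $S_\alpha$ that equals $\kappa$ on $\tau^{-1}(Z^*)$ and a fixed selection of $G$ elsewhere. It is an average of finitely many selections of $G$, so it is equivalent to a selection of $G$. Let $c=(c_i)_{i\in B}$ be the difference of their loads on $\tau^{-1}(Z_\alpha)$. Then $c$ is bounded and $\sum_ic_i=0$.

Let $u$ be bounded Borel and zero off $X_B$. For $s\in S_\alpha$ outside $\tau^{-1}(Z_\alpha)\cup R_\alpha$, the function $u$ is constant on $G(s)$. Equality of the two distributions therefore gives
\[
\Big|\int_{Z_\alpha}\sum_{i\in B}c_i(z)u(z_i)\,d\zeta\Big|\le\int_{R_\alpha}\osc(u,G(s))\,d\lambda\le\theta\int_{Z_\alpha}\osc(u,z_B)\,d\zeta.
\]
The two outer expressions depend only on the differences $u(z_i)-u(z_j)$, $i,j\in B$, and are $L^1$-continuous in them. By \eqref{dense}, we may replace $(u(z_i))_{i\in B}$ by a vector with one coordinate $1_A(z)$ and the others zero, for any Borel $A\subseteq Z_\alpha$. Hence $|c_i|\le\theta$ almost everywhere for every $i\in B$. This contradicts \eqref{hole} on $Z^*$. \qed

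\section{Proof of Theorem~\ref{t4}}\label{p4}

Assume (K). The correspondence $\nu\mapsto C_{b_\nu}$ on the compact convex set $\cM(X)$ has nonempty convex values. Its graph is closed by Berge's maximum theorem and Lemma~\ref{plans}(c). The Kakutani--Fan--Glicksberg theorem gives $\nu\in C_{b_\nu}$. By \eqref{full}, $\nu\in D_{b_\nu}$, so an equilibrium exists.

If (K) fails, take $G_0$ and $\mu$ from \eqref{bad}. We build a game that is monotone in the sense of Lasry and Lions \cite{LL}. Choose $1$-Lipschitz functions $g_j:X\to[-1,1]$, $j\ge1$, whose integrals separate the points of $\cM(X)$. Set
\[
V_\nu(x)=\sum_{j\ge1}4^{-j}g_j(x)\int g_j\,d(\nu-\mu),\qquad v_t(x,\nu)=-d(x,G_0(t))-V_\nu(x).
\]
This is an $\cF$-measurable large game. Each $V_\nu$ is $2/3$-Lipschitz, so $b_\nu\subseteq G_0$, and hence $b_\nu\in\fC$.

An equilibrium with distribution $\nu$ minimizes $V_\nu$ over $G_0(t)$ for almost every $t$. Comparing it with a plan for $G_0$ with distribution $\mu$ gives
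\[
0\ge\int V_\nu\,d(\nu-\mu)=\sum_j4^{-j}\Big(\int g_j\,d(\nu-\mu)\Big)^2.
\]
Thus $\mu=\nu\in D_{G_0}$, contrary to \eqref{bad}. \qed

\end{document}
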